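# When do unitary sequences determine a multi-time process?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary gates followed by one measurement access an exponentially small fraction of the observables of a multi-time quantum process. White, Pollock, Hollenberg, Hill and Modi found numerically that such data nevertheless give tight bounds on low-rank processes, and asked for a guarantee. We prove one and locate where it fails. Consider a $d$-level system that interacts for $k$ steps with an $r$-level environment through Haar-random unitaries, with $r$ exponential in $k$. The threshold is $r\approx(d^2-2+2/d^2)^k$, or $2.5^k$ for a qubit. Below it, every process tensor consistent with the unitary data is exponentially close to the true one, whatever its rank. A single observable certifies this, robustly against errors in its value. Above it, a process exponentially close to white noise reproduces the data exactly, even when the true non-Markovianity grows linearly with $k$.

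## 1 Introduction

A quantum device coupled to an environment can carry correlations across many times, and these are described by its process tensor [1]. Complete tomography of this object needs more than gates on the system. It has been carried out with mid-circuit measurements [2], and one coherent ancilla qubit is also enough [3]. Many processors and sensors offer neither. Their gate sequences fix only a *restricted* process tensor [4,5].

White et al. [6] showed that restricted data are still informative. They constructed unitary-only witnesses of temporal entanglement, and they bounded properties of a process by optimising over all physical processes that fit the data. Their bounds were tight for low-rank examples with two or three steps. They proposed, as a heuristic, that unitary data determine low-rank processes, and left guarantees on the width of the bounds open.

The question has remained active. Roy et al. [3] list identifiability under restricted probes as an open direction, and Kaur et al. [7] study the inference of non-Markovianity from restricted data on hardware. The nearest guarantees that we know concern other settings. Compressed sensing [8] uses measurements sampled from an informationally complete family, whereas here a fixed subspace is never observed. Quantum system identification [9] compares controllable models of the joint dynamics, whereas here the competitor is an arbitrary process tensor.

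We answer the question for typical closed system–environment dynamics. Figueroa-Romero, Modi and Pollock [10] showed that these processes become almost Markovian when $r\gg d^{2k+1}$. We show that unitary sequences lose sight of the memory exponentially earlier, and that up to this earlier point they recover the whole process.

Sec. 2 fixes the setting and Sec. 3 states the results. Sec. 4 constructs the certifying observable. Secs. 5 and 6 treat the two sides of the threshold, and Sec. 7 discusses the scope. Auxiliary random-matrix estimates are proved in the appendices.

## 2 Background: Restricted Process Tensors

### 2.1 Unitary observables

A $k$-step process has output legs $\mathfrak o_0,\dots,\mathfrak o_k$ and input legs $\mathfrak i_1,\dots,\mathfrak i_k$, each of dimension $d$. The $l$th control acts in *slot* $l$, the pair $(\mathfrak o_{l-1},\mathfrak i_l)$. A process tensor is a state $\Sigma$ of dimension $n=d^{2k+1}$ whose marginals $\Sigma_l$, on the legs up to $\mathfrak o_l$, obey

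$$\operatorname{Tr}_{\mathfrak o_l}\Sigma_l=\frac{\mathbb 1_{\mathfrak i_l}}{d}\otimes\Sigma_{l-1}.\tag{1}$$

Set

$$\Delta=d^2,\qquad N=(\Delta-1)^2+1,\qquad \kappa=\frac N\Delta=d^2-2+\frac2{d^2}.$$

On one slot, the Choi operators of unitary channels span the $N$-dimensional space $\mathfrak U$ generated by the identity and by products of two traceless operators [4]. Unitary sequences with a final measurement therefore give exactly the expectation values of operators in

$$\mathfrak D=\mathfrak U^{\otimes k}\otimes\mathscr B(\mathcal H_{\mathfrak o_k}).$$

Write $\mathcal R$ for the orthogonal projection onto $\mathfrak D$. Two processes are *consistent* if they have the same image under $\mathcal R$.

### 2.2 Random processes

We use the random-interaction ensemble of [10]. The joint space $SE$ has dimension $D=dr$ and starts in a Haar-random pure state. At step $l$, the system is moved to $\mathfrak o_{l-1}$ and replaced by half of a maximally entangled pair, whose other half is $\mathfrak i_l$. An independent Haar unitary $V_l$ then acts on $SE$. Finally $S$ becomes $\mathfrak o_k$ and $E$ is traced out. The resulting process tensor $\Upsilon$ has rank at most $r$.

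Throughout, $\|\cdot\|$ is the operator norm, $\|\cdot\|_p$ is a Schatten norm, and logarithms are natural.

## 3 A Threshold for Unitary Sequences

Fix $d\ge2$ and $a>0$. The following statements hold for some $c=c(d,a)>0$ and all sufficiently large $k$, with probability at least $1-e^{-ck}$ over $\Upsilon$.

**Theorem 1.** *Suppose $e^{ak}\le r\le e^{-ak}\kappa^k$. There is a Hermitian $W\in\mathfrak D$ with $\|W\|\le2$ such that every process tensor $\Sigma$ satisfies*

$$\|\Sigma-\Upsilon\|_1\le c^{-1}\Big(\big|\operatorname{Tr}[W(\Sigma-\Upsilon)]\big|+e^{-ck}\Big)^{1/4}.$$

In particular, any feasible point of the convex reconstruction problem of [6] is exponentially close to $\Upsilon$. Neither the rank of $\Sigma$ nor its environment is restricted.

**Theorem 2.** *Suppose $r\ge e^{ak}\kappa^k$. There is a process tensor $\Sigma$ with $\|n\Sigma-\mathbb 1\|\le e^{-ck}$ that gives exactly the same outcome probabilities as $\Upsilon$ for every unitary sequence and terminating measurement. This remains true if the experiment may stop at any intermediate time.*

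Non-Markovianity is measured in [6] by the generalised mutual information

$$\mathcal N(\Sigma)=S(\Sigma_{\mathfrak o_0})+\sum_{l=1}^kS(\Sigma_{\mathfrak i_l\mathfrak o_l})-S(\Sigma).$$

Let $\mathcal N_{\min}$ and $\mathcal N_{\max}$ be its extrema over the processes consistent with $\Upsilon$.

**Corollary 3.** *In the regime of Theorem 1, $\mathcal N_{\max}-\mathcal N_{\min}\le e^{-ck}$. If instead $e^{ak}\kappa^k\le r\le e^{-ak}d^{2k}$, then*

$$\mathcal N_{\min}\le e^{-ck}\qquad\text{although}\qquad\mathcal N(\Upsilon)\ge ak.$$

*In this second regime, the least consistent negativity across any cut is also at most $e^{-ck}$.*

**Notation for the proofs.** Constants may depend on $d$, $a$ and a fixed moment order. We write $X\prec Y$ if, for every $\varepsilon>0$, the event $X>e^{\varepsilon k}Y$ has probability exponentially small in $k$. By Markov's inequality, $\mathbb EX\le\mathrm{poly}(k)\,Y$ implies $X\prec Y$.

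A quantity is *negligible* if it is $\prec e^{-c'k}$ for some $c'>0$, and $X\approx Y$ means that $\|X-Y\|$ is negligible. All estimates are uniform in the time index. We discard $O(k)$ events of exponentially small probability without further comment.

## 4 A Witness Built from Unitary Data

### 4.1 Filtering the Choi state

On one leg, let $\mathcal A(X)=\sum_{\sigma\ne\mathbb 1}\sigma X\sigma^\dagger$, summed over the non-identity Weyl (generalised Pauli) operators. This map has eigenvalue $\Delta-1$ on the identity and $-1$ on traceless operators. On a slot, consider the *filter*

$$\Lambda=\mathrm{id}+a_1(\mathcal A\otimes\mathrm{id}+\mathrm{id}\otimes\mathcal A)+a_2\,\mathcal A\otimes\mathcal A.$$

We use two choices, both of which annihilate $\mathfrak U^\perp$.

| Filter | $a_1$ | $a_2$ | Eigenvalue on $\mathbb 1$ | Eigenvalue on traceless $\otimes$ traceless | $s$ |
|---|---|---|---|---|---|
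| flat | $(2-\Delta)/N$ | $2/N$ | $\Delta/\kappa$ | $\Delta/\kappa$ | $1/\kappa$ |
| Haar | $0$ | $1/(\Delta-1)$ | $\Delta$ | $\Delta/(\Delta-1)$ | $2/\Delta$ |

The last column is defined through the eigenvalues $\lambda_\sigma\ge0$ on the $\Delta^2$ Weyl operators of the slot:

$$\sum_\sigma\lambda_\sigma=\Delta^2,\qquad\sum_\sigma\lambda_\sigma^2=s\Delta^3.\tag{2}$$

The identity map also satisfies (2), with $s=1/\Delta$. In all three cases $s\le1/2$.

Write the flat filter as $X\mapsto\sum_\sigma a_\sigma\sigma X\sigma^\dagger$. Its coefficients satisfy

$$a_{\mathbb 1}=1,\qquad|a_\sigma|\le\tfrac15\ \ (\sigma\ne\mathbb 1),\qquad\sum_\sigma|a_\sigma|\le5.\tag{3}$$

On $\mathfrak o_k$ we use $\Lambda_{\rm out}=\mathrm{id}-\mathcal A/(\Delta-1)$, which removes the identity component. The witness is

$$W=r\,(\Lambda_1\otimes\cdots\otimes\Lambda_k\otimes\Lambda_{\rm out})(\Upsilon)\in\mathfrak D.\tag{4}$$

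Up to the scalar $r$, it is computable from the restricted data. It plays the part of a dual certificate in compressed sensing [8]. With Haar filters it is a multi-time analogue of the linear cross-entropy benchmark [11].

### 4.2 A recursion in time

Let $R=R_SR_E$ be a reference copy of $SE$. Let $\Phi$ be the maximally entangled projector on two $d$-level systems, and put $\Phi^\perp=\mathbb 1-\Phi$.

Start $SE$ maximally entangled with $R$, run steps $l+1,\dots,k$, and trace out $E$. The resulting state is $P_l/r$, where

$$P_k=\Phi_{R_S\mathfrak o_k}\otimes\mathbb 1_{R_E},\qquad P_{l-1}=\Phi_{R_S\mathfrak o_{l-1}}\otimes U_lP_lU_l^\dagger.$$

Here $U_l=V_l^{\mathsf T}$, and in the second factor $\mathfrak i_lR_E$ takes the place of $R$. Each $P_l$ is thus a projector of rank $r$.

Let $Z_l$ be the result of applying $\Lambda_{l+1},\dots,\Lambda_k,\Lambda_{\rm out}$ to $P_l$. Since $\mathcal A$ applied to one half of $\Phi$ gives $\Phi^\perp$,

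$$\begin{aligned}
Z_k&=\big(\Phi-\Phi^\perp/(\Delta-1)\big)\otimes\mathbb 1_{R_E},\\
Z_{l-1}&=\Lambda_l(\Phi\otimes Z')=\Phi\otimes\big(Z'+a_1\mathcal A(Z')\big)+\Phi^\perp\otimes\big(a_1Z'+a_2\mathcal A(Z')\big),
\end{aligned}\tag{5}$$

where $Z'=U_lZ_lU_l^\dagger$ and $\mathcal A$ acts on $\mathfrak i_l$. Both filters annihilate $\mathbb 1\otimes(\text{traceless})$, so $\operatorname{Tr}_RZ_{l-1}$ is proportional to $\mathbb 1\otimes\operatorname{Tr}_RZ_l$. By induction,

$$\operatorname{Tr}_RZ_l=0.\tag{6}$$

To recover the original process, regard the joint pure state after $V_l$ as a $\Delta^l\times D$ matrix $\psi_l$, mapping $R$ to the first $l$ slots. Then

$$r\Upsilon=D\,\psi_lP_l\psi_l^\dagger,\qquad W=D\,(\Lambda_1\otimes\cdots\otimes\Lambda_l)(\psi_lZ_l\psi_l^\dagger).\tag{7}$$

### 4.3 Moments

For a permutation $\beta\in S_q$, let $\#\beta$ be its number of cycles, let $|\beta|=q-\#\beta$, and let $\mathsf p_\beta$ be its action on $q$ tensor copies. Fix a full cycle $\gamma$ and define

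$$F_l(\beta)=\mathbb E\operatorname{Tr}\big[(\mathsf p_\beta^R\otimes\mathsf p_\gamma)Z_l^{\otimes q}\big],\qquad h_l=\max\{r\,s_{l+1}\cdots s_k,\ k/r\}.$$

Related permutation sums occur for block-modified Wishart matrices [12].

**Lemma 4.** *For fixed $q$ and $r\ge k$,*

$$|F_l(\beta)|=O\big(\Delta^{k-l}h_l^{\#\beta}\big).$$

*The same holds with $P_l$ in place of $Z_l$, taking every $s$ equal to $1/\Delta$.*

*Proof.* The Weingarten formula [13] reads

$$\mathbb E\,U^{\otimes q}XU^{\dagger\otimes q}=\sum_{\pi,\tau}\mathrm{Wg}(\pi^{-1}\tau)\operatorname{Tr}[\mathsf p_\tau X]\,\mathsf p_\pi^{-1},$$

with $D^q\mathrm{Wg}(\mathrm{id})=1+O(D^{-2})$ and $D^q\mathrm{Wg}(\pi)=O(D^{-|\pi|})$. Insert it in (5) and use $\operatorname{Tr}_{R_S}[\mathsf p_\beta\Phi^{\otimes q}]=d^{-q}\mathsf p_\beta^{-1}$. This gives

$$F_{l-1}(\beta)=\sum_{\pi,\tau}r^{-|\beta\pi^{-1}|}\,\omega(\beta,\pi)\,D^q\mathrm{Wg}(\pi^{-1}\tau)\,F_l(\tau),$$

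where

$$\omega(\beta,\pi)=\Delta^{-q}\operatorname{Tr}\big[\mathsf p_\gamma\Lambda_l^{\otimes q}(\mathsf p_\beta^{-1}\otimes\mathsf p_\pi^{-1})\big]=O(1).$$

The triangle inequality for $|\cdot|$ now yields

$$|F_{l-1}(\beta)|\le\big(|\omega(\beta,\beta)|+O(r^{-2})\big)|F_l(\beta)|+O(1)\sum_{\tau\ne\beta}r^{-|\beta\tau^{-1}|}|F_l(\tau)|.\tag{8}$$

By (6), $F_l(\beta)=0$ for every $l$ if $\beta$ has a fixed point. We may therefore assume that all cycles of $\beta$ have length at least two.

Expand $\Lambda_l(X)=\Delta^{-1}\sum_\sigma\lambda_\sigma\sigma\operatorname{Tr}[\sigma^\dagger X]$ in each copy. The trace against $\mathsf p_\gamma$ has modulus at most $\Delta$. Each cycle of $\beta$ gives a factor of modulus $\Delta$ if its Weyl labels sum to zero in $\mathbb Z_d^4$, and zero otherwise. For a cycle of length $m\ge2$, Young's convolution inequality and (2) bound the sum over its labels by

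$$\lambda^{*m}(0)\le\|\lambda\|_2^2\,\|\lambda\|_1^{m-2}=s_l\Delta^{2m-1}.$$

Hence

$$|\omega(\beta,\beta)|\le\Delta^{1+\#\beta-2q}\,s_l^{\#\beta}\,\Delta^{2q-\#\beta}=\Delta\,s_l^{\#\beta}.$$

For the identity filter, the convolution bound also holds at $m=1$. The case of $P_l$ therefore needs no restriction on $\beta$.

Put $\mu_l=\max\{h_l/r,\,1/(rh_l)\}$. Then $1/r\le\mu_l\le\min\{1,\,2^{l-k}+1/k\}$. Since $|\#\tau-\#\beta|\le|\beta\tau^{-1}|$,

$$r^{-|\beta\tau^{-1}|}h_l^{\#\tau}\le\mu_l\,h_l^{\#\beta}\qquad(\tau\ne\beta).$$

Suppose $|F_l(\tau)|\le K_lh_l^{\#\tau}$ for all $\tau$. As $s_lh_l\le h_{l-1}$, Eq. (8) gives the corresponding bound at $l-1$ with $K_{l-1}=\Delta(1+O(\mu_l))K_l$. We have $K_k=O(1)$ and $\sum_l\mu_l=O(1)$, which proves the lemma. ∎

Let $\Gamma$ denote partial transposition on $R$, and take $q$ even. For $\beta=(12)(34)\cdots$, the moment $F_l(\beta)$ is $\mathbb E\operatorname{Tr}(\operatorname{Tr}_RZ_l^2)^{q/2}$. For $\beta=\gamma^{-1}$, it is $\mathbb E\operatorname{Tr}(Z_l^\Gamma)^q$. Since $q$ may be an arbitrarily large constant, Markov's inequality gives, for $k\le r\le\kappa^k$,

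$$\|\operatorname{Tr}_RZ_l^2\|\prec h_l,\qquad\|\operatorname{Tr}_RP_l\|\prec h_l,\qquad\|Z_l^\Gamma\|\prec1.\tag{9}$$

The middle estimate uses $P_l^2=P_l$ and the fact that $1/\Delta$ is the smallest of the three values of $s$.

## 5 Determining a Process Below the Threshold

Assume the hypothesis of Theorem 1, and set

$$j=\Big\lfloor\frac{ak}{10\log\Delta}\Big\rfloor\le\frac k{20},\qquad B=\Delta^j.$$

We use Haar filters on the last $j$ slots and flat filters on all the others. The Haar filters create a spectral gap, and the flat filters give the optimal exponent. Our target is the following.

**Proposition 5.** *Let $\theta=0.95$. There are a rank-$r$ projector $P_W$ and a negligible $\epsilon$ such that $\|W\|\le1+\epsilon$ and*

$$r\Upsilon\approx P_W,\qquad WP_W\approx P_W,\qquad W\le(\theta+\epsilon)\mathbb 1+(1-\theta)P_W.$$

We prove this by working backwards in time. Call a Hermitian operator *$\eta$-aligned* with a projector $P$ if:

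- its spectrum lies in $[-\theta-\eta,\theta+\eta]\cup[1-\eta,1+\eta]$;
- the spectral projector of the second interval is within $\eta$ of $P$.

By the Weyl and Davis–Kahan inequalities, a perturbation of norm $\delta$ increases $\eta$ by $O(\delta)$, provided both are below a small constant.

We also use an elementary form of almost orthogonality, in the spirit of the Cotlar–Stein lemma.

**Lemma 6.** *Let $\Pi_b$ be projectors, and let $M_b=M_b\Pi_b$ map into a common space. Suppose*

$$\sum_{b,b'}\|M_b^\dagger M_{b'}-\delta_{bb'}\Pi_b\|\le\delta\le\tfrac12.$$

*Then there are $J_b$ with $J_b^\dagger J_{b'}=\delta_{bb'}\Pi_b$ and $\|J_b-M_b\|\le\delta$. Moreover, whenever $\|X_b\|\le2$,*

$$\Big\|\sum_bM_bX_bM_b^\dagger-\sum_bJ_bX_bJ_b^\dagger\Big\|\le5\delta.$$

*Proof.* Take the polar decomposition $M=J|M|$ of the block row $M=(M_b)_b$. Then $J^\dagger J=\bigoplus_b\Pi_b$ and $\|M-J\|\le\delta$. The two sums are $M(\bigoplus_bX_b)M^\dagger$ and $J(\bigoplus_bX_b)J^\dagger$. ∎

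### 5.1 The last slots

We claim that $Z_l$ is $0$-aligned with $P_l$ for $l\ge k-j$. This holds at $l=k$. For a Haar filter, (5) becomes

$$Z_{l-1}=\Phi\otimes Z'+\Phi^\perp\otimes\frac{\mathcal A(Z')}{\Delta-1},$$

so it suffices to bound the second block by $\theta$.

Let $\hat u=d(u\otimes\mathbb 1)\Phi(u\otimes\mathbb 1)^\dagger$. Schur orthogonality shows that the Haar filter is $\Lambda(X)=\Delta\,\mathbb E_u\,\hat u\operatorname{Tr}[\hat uX]$. By Carathéodory's theorem, the average may be replaced by a finite weighted one whose size depends only on $d$. The teleportation identity gives

$$\Lambda(\Phi\otimes X)=\mathbb E_u\,d\hat u\otimes v_uXv_u^\dagger,\qquad\mathbb E_u\,d\hat u=\mathbb 1,$$

where each $v_u$ is a unitary from the input leg to $R_S$. Iterating,

$$Z_l=\sum_xE_x\otimes w_xZ_kw_x^\dagger.$$

Here $\{E_x\}$ is a POVM on the slots with $e^{O(k)}$ outcomes. The $w_x$ are unitaries on $R$ that are independent of $U_l$. Therefore

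$$\|\mathcal A(Z')\|\le\max_x\|\mathcal A(U_lw_xZ_kw_x^\dagger U_l^\dagger)\|.$$

Each $U_lw_x$ is Haar distributed. By Lemma 8 in Appendix B, each term exceeds $\theta(\Delta-1)$ with probability $e^{-\Omega(D)}$. Since $D\ge e^{ak}$, a union bound proves the claim.

### 5.2 The middle slots

Let $j<l\le k-j$, and suppose that $Z_l$ is $\eta$-aligned with $P_l$ for a small $\eta$. Here $h_l/D\le2^{-j}+k/r^2$ is negligible. By (9) and Lemma 7(c) in Appendix A, there is $t=e^{-c'k}$, independent of $l$, such that

$$\|Z'\sigma Z'\|\le t^3$$

for every Weyl operator $\sigma\ne\mathbb 1$ on $\mathfrak i_l$.

Let $\Pi$ project onto the eigenvalues of $Z'$ of modulus at least $t$. Then $\|\Pi\sigma\Pi\|\le t$ and $\|Z'-Z'\Pi\|\le t$. Apply Lemma 6 to $M_\sigma=\sigma\Pi$. Up to an error $O(t)$, we may replace each $\sigma Z'\sigma^\dagger$ in (5) by $J_\sigma Z'\Pi J_\sigma^\dagger$, and these replacements have orthogonal supports.

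The $\sigma=\mathbb 1$ term in the $\Phi$ block has coefficient one. All other coefficients have modulus at most $1/5$. Since $\|J_{\mathbb 1}-\Pi\|=O(t)$, the operator $Z_{l-1}$ is $(\eta+O(t))$-aligned with $P_{l-1}$.

The errors add over the slots. Hence $Z_j$ is $\eta$-aligned with $P_j$, where $\eta=O(kt)$ is negligible.

### 5.3 The first slots

Write $Z=Z_j$ and $P=P_j$, and let $\tilde P$ be the spectral projector of $Z$ near $1$. We have $r\ge e^{ak}\ge B^{10}$ and $r\kappa^{2j-k}\le B^{-8}$. Eq. (9) gives

$$\|\operatorname{Tr}_RZ^2\|\prec B^{-8},\qquad\|\operatorname{Tr}_RP\|\prec B^{-8}.\tag{10}$$

**Gaussian replacement.** In one step, the marginal on $SE$ is depolarised on $S$ and then rotated by $V_l$. Depolarising a Haar-rotated traceless operator multiplies its expected squared 2-norm by $(r^2-1)/(D^2-1)\le1/\Delta$. The marginal after $j$ steps therefore has expected purity at most $1/D+1/B$. The complementary marginal $\rho=\psi_j\psi_j^\dagger$ has the same purity, so

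$$\mathbb E\|B\rho-\mathbb 1\|_2^2\le B^2/D.$$

By Haar invariance, $\psi_j=\rho^{1/2}T$, where $T$ is a Haar co-isometry independent of $\rho$. Multiplying $T$ by the square root of an independent Wishart matrix gives a $B\times D$ complex Gaussian matrix $G$, with independent entries of variance $1/B$. It is independent of $Z$ and $P$, and

$$\sqrt D\,\psi_j=AG,\qquad A=(B\rho)^{1/2}\big(\tfrac BDGG^\dagger\big)^{-1/2}.$$

Since $\mathbb E\|\frac BDGG^\dagger-\mathbb 1\|_2^2=B^2/D$, we get $\|A-\mathbb 1\|\prec B^{-4}$.

Let $\mathcal L=\sum_\sigma a_\sigma\sigma(\cdot)\sigma^\dagger$ be the product of the first $j$ filters, with $\sigma$ now ranging over Weyl strings. By (3), $\sum_\sigma|a_\sigma|\le5^j\le B^2$. Lemma 7(b), together with (6), (9) and (10), gives $\|GZG^\dagger\|\prec1$. It follows from (7) that

$$W\approx\mathcal L(GZG^\dagger).$$

**Removing long strings.** The *weight* of a string is the number of slots on which it acts nontrivially. Choose $w=\lfloor\varepsilon j\rfloor$, with $\varepsilon=\varepsilon(d)>0$ so small that the number $K$ of strings of weight at most $w$ satisfies $K\le B^{1/4}$. Let $\mathcal L_{\rm lo}$ be the part of $\mathcal L$ containing these strings.

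For a map $\mathcal M$ on the first $j$ slots, put $\hat{\mathcal M}=\sum_{u,v}e_{uv}\otimes\mathcal M(e_{uv})$, where the $e_{uv}$ are matrix units. Define $\nu(\mathcal M)=\|\hat{\mathcal M}\|/B$, and define $\nu'(\mathcal M)$ in the same way from the partial transpose of $\hat{\mathcal M}$. For a combination of Weyl conjugations, $\nu$ is the largest modulus of a coefficient. For a single conjugation, $\nu'=1/B$.

For $d\ge3$, let $\mathcal L_{\rm hi}=\mathcal L-\mathcal L_{\rm lo}$. The flat filter equals

$$\frac\Delta\kappa\,(\mathrm{id}-Q_{\mathfrak o}-Q_{\mathfrak i}+2Q_{\mathfrak o}Q_{\mathfrak i}),$$

where $Q$ depolarises one leg. On one leg, the partially transposed Choi operators of $\mathrm{id}$ and $Q$ have norms $1$ and $1/d$. Each slot therefore contributes a factor of at most $(\Delta+2d+2)/N<1/3$ to $\nu'(\mathcal L)$. Thus

$$\nu(\mathcal L_{\rm hi})\le5^{-w},\qquad\nu'(\mathcal L_{\rm hi})\le3^{-j}+K/B.$$

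Qubits need one more term, because their unitary data have a spin-flip symmetry. Let $\Theta(X)=yX^{\mathsf T}y^\dagger$ on the first $j$ slots, where $y$ is the Pauli $Y$ on every leg. Then $\Theta\mathcal L=\mathcal L$. For $d=2$, put

$$\mathcal L_{\rm hi}=\mathcal L-\mathcal L_{\rm lo}-\Theta\mathcal L_{\rm lo}.$$

We have $\Theta\mathcal L_{\rm hi}=\mathcal L_{\rm hi}$ and $\nu(\Theta\mathcal M)=\nu'(\mathcal M)$, so

$$\nu'(\mathcal L_{\rm hi})=\nu(\mathcal L_{\rm hi})\le5^{-w}+K/B.$$

In both cases, Lemma 7(b) with (6), (9) and (10) gives $\mathcal L_{\rm hi}(GZG^\dagger)\approx0$.

**Removing small eigenvalues.** Now let $\Pi$ project onto the eigenvalues of $Z$ of modulus at least $1/B$. By (10),

$$\|\operatorname{Tr}_R\Pi\|\prec B^{-6},\qquad\|\operatorname{Tr}_R(|Z|\Pi)\|\prec B^{-7}.$$

For Hermitian $X$ we have $\|X^\Gamma\|\le\|\operatorname{Tr}_R|X|\|$, because the maps $X\mapsto(\operatorname{Tr}X)\mathbb 1\pm X^{\mathsf T}$ are completely positive. Using (6) and (9), the remainder $Z_{\rm s}=Z-Z\Pi$ therefore obeys

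$$\|Z_{\rm s}\|\le1/B,\qquad\|Z_{\rm s}^\Gamma\|\prec1,\qquad\|\operatorname{Tr}_RZ_{\rm s}\|\prec B^{-7}.$$

Also $Z_{\rm s}^2\le Z^2$, so Lemma 7(b) gives $\|GZ_{\rm s}G^\dagger\|\prec1/B$. This remains negligible after summing $K$ terms. With $M_\sigma=\sigma G\Pi$, we obtain

$$W\approx\sum_{\mathrm{wt}\,\sigma\le w}a_\sigma M_\sigma ZM_\sigma^\dagger-\delta_{d,2}\sum_{\mathrm{wt}\,\sigma\le w}a_\sigma M'_\sigma\overline Z\,M_\sigma'^\dagger.\tag{11}$$

Here $M'_\sigma=y_{\rm all}\overline{M_\sigma}$, and $y_{\rm all}$ is the Pauli $Y$ on all $2k+1$ legs. The second sum has this form because flipping the later slots and $\mathfrak o_k$ multiplies $GZG^\dagger$ by $-1$. On this operator, $\Theta$ therefore acts as minus the flip of all legs.

**Orthogonality.** Apply Lemma 7(a) to $M_\sigma^\dagger M_{\sigma'}=\Pi G^\dagger\sigma^\dagger\sigma'G\Pi$. For qubits, apply it also to $M_\sigma^\dagger M'_{\sigma'}$. Up to a unitary factor, the latter has the form $\Pi G^\dagger v\overline G\,\Pi'$, where $v$ is unitary and $\Pi'$ is a projector with $\|\operatorname{Tr}_R\Pi'\|=\|\operatorname{Tr}_R\Pi\|$. The products $M_\sigma'^\dagger M'_{\sigma'}$ are complex conjugates of the first kind.

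Summing the conditional expectations, the hypothesis of Lemma 6 holds for all the terms in (11), with $\delta\prec K^2/B\le B^{-1/2}$.

Up to negligible error, $W$ is therefore an orthogonal sum of copies of $a_\sigma Z\Pi$ and, for qubits, of $-a_\sigma\overline{Z\Pi}$. All these blocks have norm at most $1+\eta$. By (3) and alignment, only the block $Z\Pi$ with $\sigma=\mathbb 1$ has eigenvalues above $\theta+\eta$. The claims about $W$ in Proposition 5 follow, with

$$P_W=J_{\mathbb 1}\tilde PJ_{\mathbb 1}^\dagger\approx G\tilde PG^\dagger.$$

It remains to identify this projector. Let $X=P-\tilde P$. Then $\|X\|\le\eta$ and $X^2\le2P+2\Pi$. By Lemma 7(a), $\|GX\|^2=\|XG^\dagger GX\|$ is negligible. Hence

$$P_W\approx GPG^\dagger\approx AGPG^\dagger A^\dagger=r\Upsilon.$$

This proves Proposition 5. ∎

### 5.4 From the support to the process

The witness forces a competitor onto the support of $\Upsilon$. Causality then fixes it within that support.

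*Proof of Theorem 1.* Write $\Upsilon=\Psi\Psi^\dagger$ and $\Upsilon_{k-1}=\Psi'\Psi'^\dagger$, where the $r$ columns are indexed by the environment. Apply Proposition 5 to both processes, with $a/2$ in place of $a$ for the shorter one. There are then isometries $J$ and $J'$ with

$$\sqrt r\,\Psi\approx J,\qquad\sqrt r\,\Psi'\approx J',\qquad JJ^\dagger\approx P_W.$$

Let $\zeta=|\operatorname{Tr}[W(\Sigma-\Upsilon)]|+e^{-ck}$, where $c$ is small enough to absorb all negligible errors. We may assume that $\zeta$ is small.

The operator $\Upsilon-P_W/r$ has rank at most $2r$, so its trace norm is negligible. Proposition 5 gives $\operatorname{Tr}[W\Upsilon]\ge1-O(\zeta)$, and then

$$\operatorname{Tr}[JJ^\dagger\Sigma]\ge1-O(\zeta).$$

By the gentle measurement lemma, there is a state $X$ on $\mathbb C^r$ with

$$\|\Sigma-r\Psi X\Psi^\dagger\|_1=O(\sqrt\zeta).\tag{12}$$

The definition of the last step gives

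$$\operatorname{Tr}_{\mathfrak o_k}[r\Psi X\Psi^\dagger]=\frac rd\,(\mathbb 1\otimes\Psi')\,U_k(\mathbb 1\otimes X)U_k^\dagger\,(\mathbb 1\otimes\Psi')^\dagger,$$

where the first tensor factor is $\mathfrak i_k$. By (1), $\operatorname{Tr}_{\mathfrak o_k}\Sigma$ is unchanged when $\mathfrak i_k$ is depolarised. This operation commutes with conjugation by $\mathbb 1\otimes J'$. Hence there is a state $X'$ such that

$$\|Y-Y'\|_1=O(\sqrt\zeta),\qquad Y=U_k(\mathbb 1\otimes X)U_k^\dagger,\quad Y'=\mathbb 1\otimes X'.$$

We now use Connes's level-set argument [14]. Let $(y_i,f_i)$ and $(y'_m,f'_m)$ be the eigenpairs of $Y$ and $Y'$. The Cauchy–Schwarz and Powers–Størmer inequalities give

$$\begin{aligned}
\int_0^\infty\|1_{>t}(Y)-1_{>t}(Y')\|_2^2\,dt&=\sum_{i,m}|y_i-y'_m|\,|\langle f_i|f'_m\rangle|^2\\
&\le\|\sqrt Y-\sqrt{Y'}\|_2\,\|\sqrt Y+\sqrt{Y'}\|_2\\
&\le2\sqrt d\,\|Y-Y'\|_1^{1/2}.
\end{aligned}$$

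Let $m_t$ count the eigenvalues of $X$ above $t$. By Lemma 9 in Appendix B, the integrand is at least a constant times $\min\{m_t,r-m_t\}$. The integral of this minimum is $\|X-x\mathbb 1\|_1$, where $x$ is a median eigenvalue. Therefore

$$\|X-\mathbb 1/r\|_1\le2\|X-x\mathbb 1\|_1=O(\zeta^{1/4}).$$

Substituting in (12) proves the theorem. ∎

## 6 Hidden Memory Above the Threshold

*Proof of Theorem 2.* For $0\le l\le k$, put $n_l=d^{2l+1}$ and

$$X_l=n_l\,\mathcal R(\Upsilon_l)-\mathbb 1,$$

with $\mathcal R$ taken for $l$ steps. Elements of $\mathfrak U$ that are trivial on the input leg are also trivial on the output leg. Repeated use of (1) therefore shows that $\operatorname{Tr}_{\mathfrak o_l}X_l=0$.

Let $W_l$ be the operator (4) for $\Upsilon_l$, with flat filters in every slot. Each flat filter is $\Delta/\kappa$ times the projection onto $\mathfrak U$, so

$$X_l=\frac{\Delta-1}{\Delta}\,\frac{d\kappa^l}{r}\,W_l.$$

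By (7), $W_l$ is distributed as $D\psi_0Z_{k-l}\psi_0^\dagger$, with $\psi_0$ an independent Haar unit vector. The $q$th moment of the projector onto such a vector is

$$\frac{\sum_\beta\mathsf p_\beta}{D(D+1)\cdots(D+q-1)}.$$

By (6), only permutations without fixed points contribute, and these have at most $q/2$ cycles. Here $h_{k-l}=r\kappa^{-l}\ge1$. For even $q$, Lemma 4 gives

$$\mathbb E\operatorname{Tr}W_l^q\le\sum_\beta|F_{k-l}(\beta)|=O\big(\Delta^l(r\kappa^{-l})^{q/2}\big).$$

Consequently $\|X_l\|\prec(\kappa^l/r)^{1/2}\le e^{-ak/2}$. Define

$$\Sigma=\frac1n\Big(\mathbb 1+\sum_{l=0}^kX_l\otimes\mathbb 1\Big).$$

This operator has unit trace and satisfies $\|n\Sigma-\mathbb 1\|\le e^{-ck}$, so it is positive. Its marginal $\Sigma_l$ contains only the terms $X_m$ with $m\le l$. Since $\operatorname{Tr}_{\mathfrak o_l}X_l=0$, it satisfies (1).

For $m<l$, the term $X_m\otimes\mathbb 1$ is traceless on $\mathfrak o_m$ and trivial on $\mathfrak i_{m+1}$, so $\mathcal R$ annihilates it. Thus $\mathcal R(\Sigma_l)=\mathcal R(\Upsilon_l)$ for every $l$. ∎

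*Proof of Corollary 3.* The first statement follows from Theorem 1 and Fannes's inequality, because $\log n=O(k)$.

The process of Theorem 2 has $n\operatorname{Tr}\Sigma^2\le1+e^{-2ck}$. Hence

$$\mathcal N(\Sigma)\le\log n-S(\Sigma)\le\log(n\operatorname{Tr}\Sigma^2)\le e^{-2ck}.$$

Every partial transpose of $\Sigma$ has trace norm at most $(n\operatorname{Tr}\Sigma^2)^{1/2}$, which bounds the negativity.

For the true process, a Weyl coefficient of $\Upsilon_{\mathfrak i_l\mathfrak o_l}$ has the form $\operatorname{Tr}[(\sigma\otimes\mathbb 1)V_lYV_l^\dagger]$, where $Y$ is independent of $V_l$ and $\|Y\|_2\le1$. For $\sigma\ne\mathbb 1$, its mean square is at most $D/(D^2-1)$. The other nontrivial coefficients vanish by (1). The same estimate holds for $\Upsilon_{\mathfrak o_0}$.

Each marginal entropy is thus within $O(1/r)$ of its maximum in expectation. Since $S(\Upsilon)\le\log r$, we have $\mathcal N(\Upsilon)\ge\log(n/r)$ up to a negligible error. Finally, $\log(n/r)\ge ak+\log d$. ∎

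## 7 Discussion

For a qubit with an exponentially large environment, the typical behaviour falls into three regimes.

| Environment dimension | Non-Markovianity | What unitary sequences reveal |
|---|---|---|
| below $2.5^k$ | linear in $k$ | the whole process, to exponentially small error |
| between $2.5^k$ and $4^k$ | linear in $k$ | data consistent with almost white noise |
| above $4^k$ | small [10] | data consistent with almost white noise |

The first row gives the guarantee requested in [6]. It holds although unitary sequences access only a fraction $(5/8)^k$ of the observables. The second row is a limit on the data themselves. Without further assumptions on the process, no better witness or optimiser can overcome it.

The threshold is not set by the number of parameters in the dynamics. There are $O(kr^2)$ of these, so the data outnumber them until $r\approx N^{k/2}$, which is about $3.16^k$ for a qubit. What matters is the larger count, about $2nr$, for a general state of rank $r$. In the range $\kappa^k\ll r\ll N^{k/2}$, prior knowledge of the environment dimension might still allow recovery.

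The results are asymptotic and concern the Haar ensemble. Theorem 1 bounds the trace distance between Choi states and does not assert exact uniqueness. We have not treated subexponential $r$, the critical window around $\kappa^k$, or the number of shots needed to estimate $\operatorname{Tr}[W\Sigma]$. It also remains open whether local or time-independent interactions have the same threshold.

## Appendix A: Gaussian Estimates

We use the iterated noncommutative Khintchine inequality [15]. Let $x$ and $y$ be independent standard Gaussian vectors, and let $m\ge2$ bound their lengths and the matrix dimensions. Then

$$\mathbb E\Big\|\sum_{\alpha,\beta}x_\alpha y_\beta A_{\alpha\beta}\Big\|$$

is at most $O(\log m)$ times the largest of

$$\Big\|\sum A_{\alpha\beta}A_{\alpha\beta}^\dagger\Big\|^{1/2},\quad\Big\|\sum A_{\alpha\beta}^\dagger A_{\alpha\beta}\Big\|^{1/2},\quad\Big\|\sum e_{\alpha\beta}\otimes A_{\alpha\beta}\Big\|,\quad\Big\|\sum e_{\beta\alpha}\otimes A_{\alpha\beta}\Big\|.\tag{13}$$

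The same bound holds for $\sum(\bar g_\alpha g_\beta-\delta_{\alpha\beta})A_{\alpha\beta}$ and $\sum\bar g_\alpha\bar g_\beta A_{\alpha\beta}$, with $g$ standard complex Gaussian. To see this, subtract a copy built from an independent $g'$ and use Jensen's inequality. Then pass to the independent vectors $(g\pm g')/\sqrt2$ and separate real and imaginary parts.

**Lemma 7.** *Let $G$ be a $B\times D$ matrix of independent complex Gaussians of variance $1/B$. Let $X$ and $X'$ be fixed Hermitian operators on $R\otimes\mathcal H$ of norm at most $2$, with $\|\operatorname{Tr}_RX^2\|,\|\operatorname{Tr}_RX'^2\|\le\xi^2$. Suppose all dimensions are $e^{O(k)}$.*

*(a) For every unitary $v$,*

$$\mathbb E\Big\|XG^\dagger vGX'-\frac{\operatorname{Tr}v}BXX'\Big\|+\mathbb E\|XG^\dagger v\overline GX'\|=O(k)\Big(\frac\xi{\sqrt B}+\frac{1+\xi^2}B\Big).$$

*(b) Let $\mathcal M$ be a linear combination of unitary conjugations, possibly composed with transposition, whose coefficients have total modulus at most $2B^2$. Then*

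$$\mathbb E\|\mathcal M(GXG^\dagger)\|=O(k)\Big(\nu(\mathcal M)\|X\|+\nu'(\mathcal M)\|X^\Gamma\|+B^2\xi+B^2\|\operatorname{Tr}_RX\|\Big).$$

*(c) If $U$ is Haar distributed on $R$ and $v$ is a traceless unitary, then*

$$\mathbb E\|XU^\dagger vUX\|=O(k)\Big(\frac\xi{\sqrt D}+\frac{1+\xi^2}D\Big).$$

In the main text this lemma is applied conditionally on $X$ and $X'$, followed by Markov's inequality.

*Proof.* (a) In both expressions, the coefficients are $A_{(b,x),(b',y)}=v_{bb'}Xe_{xy}X'/B$. We have

$$\sum AA^\dagger=X(\mathbb 1\otimes\operatorname{Tr}_RX'^2)X/B,$$

and similarly for $\sum A^\dagger A$. The first two quantities in (13) are therefore at most $2\xi/\sqrt B$.

Put $|\Omega\rangle=\sum_x|xx\rangle$. Then $\sum e_{xy}\otimes e_{xy}=|\Omega\rangle\langle\Omega|$, and

$$\|(\mathbb 1\otimes X)(|\Omega\rangle\otimes\mathbb 1_{\mathcal H})\|^2=\|\operatorname{Tr}_RX^2\|.$$

This bounds the third quantity by $\xi^2/B$. Finally, $\sum e_{yx}\otimes e_{xy}$ is the swap operator, so the fourth is at most $4/B$.

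(b) The coefficients are $\mathcal M(e_{uv})\otimes X_{xy}/B$, where the $X_{xy}$ are the blocks of $X$ with respect to $R$. All four quantities in (13) factorise. The last two are $\nu(\mathcal M)\|X\|$ and $\nu'(\mathcal M)\|X^\Gamma\|$. For a single conjugation, with or without transposition, the first two are at most $\xi/\sqrt B$, and the triangle inequality handles combinations. The mean is $\mathcal M(\mathbb 1)\otimes\operatorname{Tr}_RX/B$.

(c) Take $B=D$ and write $G=HU$, where $H=(GG^\dagger)^{1/2}$ is independent of the Haar unitary $U$. Unitary invariance gives

$$\mathbb E\,HvH=c_Dv,\qquad c_D=\frac{\mathbb E(\operatorname{Tr}H)^2-1}{D^2-1}.$$

Since $\mathbb E\operatorname{Tr}H^2=D$ and $\mathbb E\operatorname{Tr}H^4=2D$, Hölder's inequality gives $\mathbb E\operatorname{Tr}H\ge D/\sqrt2$. Thus $c_D\ge1/3$. By Jensen's inequality,

$$\mathbb E\|XU^\dagger vUX\|\le3\,\mathbb E\|XG^\dagger vGX\|,$$

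and part (a) applies. ∎

## Appendix B: Two Properties of a Haar Unitary

Let $U$ be Haar distributed on $\mathbb C^d\otimes\mathbb C^r$, with $d$ fixed and $r$ large.

**Lemma 8.** *With probability $1-e^{-\Omega(D)}$,*

$$\|\mathcal A(UZ_kU^\dagger)\|\le0.95\,(\Delta-1).$$

*Proof.* Fix a Weyl operator $v\ne\mathbb 1$ on $\mathbb C^d$, and put

$$f(U)=\frac1d\|\operatorname{Tr}_{R_S}U^\dagger vU\|=\frac1\Delta\Big\|\sum_\sigma\sigma U^\dagger vU\sigma^\dagger\Big\|.$$

Collins and Male [16] proved that a Haar unitary is strongly asymptotically free from any strongly convergent deterministic family. In particular, norms of polynomials in $U$, $U^\dagger$ and $M_d\otimes\mathbb 1$ converge almost surely to their values in the reduced free product.

In that limit, the $\Delta$ summands are free, because $\sigma^\dagger\sigma'$ is traceless for $\sigma\ne\sigma'$. After removing a common phase, each is uniformly distributed on the $m$th roots of unity for some $m\ge2$. They therefore have the joint distribution of the generators of $\mathbb Z_m*\cdots*\mathbb Z_m$ in the regular representation.

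No word $g_{i_1}g_{i_2}^{-1}g_{i_3}g_{i_4}^{-1}\cdots$ in these generators with distinct adjacent indices is trivial. For such a family of $\Delta$ elements, the Akemann–Ostrand theorem [17] says that the sum has norm $2\sqrt{\Delta-1}$. Hence

$$\mathbb Ef\to2\sqrt{\Delta-1}/\Delta\le\sqrt3/2.$$

An $L$-Lipschitz function on $U(D)$, in the Hilbert–Schmidt metric, exceeds its mean by $t$ with probability at most $e^{-Dt^2/12L^2}$ [18]. Since $f$ is 2-Lipschitz, $f\le0.9$ for all $v$ with probability $1-e^{-\Omega(D)}$.

On this event, the $\Delta-1$ projectors $p_\sigma=\sigma UP_kU^\dagger\sigma^\dagger$ with $\sigma\ne\mathbb 1$ satisfy $\|p_\sigma p_{\sigma'}\|\le0.9$ for $\sigma\ne\sigma'$. Their sum therefore has norm at most

$$1+0.9(\Delta-2)\le0.95(\Delta-1).$$

The lemma follows from $-\mathbb 1/3\le Z_k\le P_k$. ∎

The second property is a form of quantum edge expansion, in the sense of Hastings [19].

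**Lemma 9.** *There is $\varepsilon>0$ such that, with probability $1-e^{-\Omega(r)}$, all projectors $p$ and $p'$ on $\mathbb C^r$ satisfy*

$$\|U(\mathbb 1\otimes p)U^\dagger-\mathbb 1\otimes p'\|_2^2\ge\varepsilon^2\min\{\operatorname{rank}p,\ r-\operatorname{rank}p\}.$$

*Proof.* We use Szarek's estimate [20]. For $t\le m/2$ and $0<\varepsilon\le1$, consider the rank-$t$ projectors on $\mathbb C^m$. Their covering number at Hilbert–Schmidt radius $\varepsilon\sqrt t$ lies between $(c_0/\varepsilon)^{2t(m-t)}$ and $(C_0/\varepsilon)^{2t(m-t)}$, with universal constants. By homogeneity and packing, a ball of this radius has Haar measure at most $(2\varepsilon/c_0)^{2t(m-t)}$ for small $\varepsilon$.

Suppose the inequality fails. Taking complements if necessary, assume $1\le t=\operatorname{rank}p\le r/2$. The squared distance between two projectors is at least the difference of their ranks, so $d\,|\operatorname{rank}p'-t|\le\varepsilon^2t$. We may therefore replace $p'$ by a projector of rank $t$ and keep the distance below $2\varepsilon\sqrt t$.

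Move $p$ and $p'$ to points $p_1$ and $p_2$ of an $\varepsilon\sqrt t$-net. Then

$$\|U(\mathbb 1\otimes p_1)U^\dagger-\mathbb 1\otimes p_2\|_2\le4\varepsilon\sqrt{dt}.$$

For fixed $p_1$, the first operator is a Haar-random projector of rank $dt$ on $\mathbb C^D$. A union bound over pairs of net points gives failure probability at most

$$(C/\varepsilon)^{4t(r-t)}(C\varepsilon)^{2\Delta t(r-t)}$$

for a universal constant $C$. Since $2\Delta\ge8$, this is at most $e^{-t(r-t)}$ for small $\varepsilon$. Summing over $t$ completes the proof. ∎
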